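\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Aut}{\operatorname{Aut}}
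\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Abelianization of Kodaira-Spencer maps]{Abelianization of nonabelian Kodaira-Spencer maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a smooth projective family of any dimension, we show that on a dense open subset of each component of the Dolbeault moduli space, the nonabelian Kodaira-Spencer map is the classical Kodaira-Spencer map of a weight one variation of Hodge structure, evaluated on one section. Its flows are linear on Lagrangian abelian varieties, and its kernel has algebraic leaves. We also prove the sharp bound for its $L^2$ norm at every point.
\end{abstract}

\maketitle

\section{Introduction}

Three facts govern the graded piece of the Gauss-Manin connection on the first cohomology of a projective family. It is the cup product with the Kodaira-Spencer class \cite[Theorem 10.21]{Voisin}. Its kernel is tangent to the fibers of an algebraic map, the period map. Its norm is bounded by the hyperbolic metric of the base \cite{GS}. Y. Fu and M. Sheng \cite{FS} found the nonabelian counterpart of the first fact. We shall reduce their formula to the classical one, and prove the counterparts of the other two facts.

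We work over $\C$. Let $G\subset \GL_r$ be a connected reductive group, $S$ a smooth connected variety, and $\alpha:X\to S$ a smooth projective morphism with connected fibers of dimension $n\geq1$, with a fixed relatively very ample line bundle. Let $M_{Dol}=M_{Dol}(X/S,G)$ be the moduli space of semistable Higgs $G$-bundles with vanishing rational Chern classes. We identify a point $x$ over $s\in S$ with its polystable representative $(\sP,\theta)$, and write $\HH^i(x)$ for the hypercohomology of the Higgs complex of $\ad\sP$. The \emph{nonabelian Kodaira-Spencer map} $\theta_{KS}$ is the residue along $M_{Dol}$ of Simpson's nonabelian Gauss-Manin connection \cite{S3}.

\begin{theorem}[Fu-Sheng]\label{FS}
On the locus of Zariski dense Higgs bundles, $\theta_{KS}=\tau\circ\rho_{KS}$, where $\rho_{KS}$ is the Kodaira-Spencer map of $\alpha$ and $\tau:H^1(X_s,T_{X_s})\to\HH^1(x)$ is induced by $\theta$. The vector fields $\theta_{KS}(v)$ commute, and they are homogeneous of degree one for the $\mathbb{G}_m$-action.
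\end{theorem}

The same expression gives the residue $\theta_{KS}(v)_x\in\HH^1(x)$ at every point $x$ (see \S2). To go further we need some notation. Let $\ft\subset\fg$ be a Cartan subalgebra and $W$ the Weyl group. The \emph{cameral variety} of $x$ is the reduced subvariety
\[
Z_x=\{a\in\ft\otimes T^*_pX_s \ :\ p\in X_s,\ a \text{ is conjugate to the semisimple part of }\theta(p)\}.
\]
It is cut out by the equations $f(a(u))=f(\theta(u))$ for $f\in\C[\fg]^G$ and $u\in T_pX_s$. It is finite over $X_s$, and it carries a tautological $\ft$-valued one-form $\sigma$. A \emph{Hitchin fiber} is the set of points with a given cameral variety. A class in $H^1(Z_x,\ft)^W$ can be used to twist $x$ inside its Hitchin fiber (see \S2), and we write $\tw$ for the derivative of this operation.

\begin{theorem}\label{main}
Let $M$ be any irreducible component of $M_{Dol}$ dominating $S$, with its reduced structure. There are a dense Zariski open subset $M^\circ\subset M$, smooth over $S$, and a polarizable variation of Hodge structure $(H_\Z,H,F^1,\nabla)$ of weight one on $M^\circ$, such that $H_x$ is a quotient of $H^1(Z_x,\ft)^W$ and $\sigma$ defines a section of $F^1$. For every $x\in M^\circ$ over $s\in S$, the following hold.
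\begin{itemize}
\item[(i)] Twisting induces a finite morphism from the abelian variety $A_x=H_x/(F^1_x+H_{\Z,x})$ to $M_s$. Its image is the unique irreducible component through $x$ of the Hitchin fiber.
\item[(ii)] The sequence
\[
0\longrightarrow H_x/F^1_x\stackrel{\tw}{\longrightarrow}T_xM_s\stackrel{\nabla\sigma}{\longrightarrow}F^1_x\longrightarrow0
\]
is exact, and the image of $\tw$ is Lagrangian.
\item[(iii)] For $v\in T_sS$ and any lift $w\in T_xM$ of $v$,
\[
\theta_{KS}(v)_x=\tw\big(\gr\nabla_w(\sigma)\big),
\]
where $\gr\nabla_w:F^1_x\to H_x/F^1_x$ is the classical Kodaira-Spencer map. The vector $\gr\nabla_w(\sigma)\in\operatorname{Lie}A_x$ depends only on $v$ and $Z_x$.
\end{itemize}
\end{theorem}

Nothing is assumed about stabilizers or about the scheme structure of $M_{Dol}$, and the spectral covers may be singular or nonreduced on all of $M$. The integrability in Theorem \ref{FS} thus becomes complete integrability: the $\theta_{KS}(v)$ are linear flows on Lagrangian abelian varieties. Their homogeneity reflects the fact that scaling $\theta$ scales $\sigma$. One cannot take $M^\circ$ to be the whole smooth locus, since at the uniformizing Higgs bundle of a curve $\sigma=0$ while $\tau$ is injective \cite[\S6]{FS}.

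The next two results concern all points of $M_{Dol}$. Put
\[
K_s=\{v\in T_sS\ :\ \theta_{KS}(v)_x=0\text{ for all }x\text{ over }s\}.
\]

\begin{theorem}\label{kernel}
There is a dominant rational map $\varphi:S\dashrightarrow \bar S$ of algebraic varieties with $\ker d\varphi_s=K_s$ for general $s$. Moreover, if a connected locally closed complex submanifold of $S$ is tangent to $K$, then so is the smooth locus of its Zariski closure.
\end{theorem}

Let $\kappa_S$ be the Kobayashi-Royden pseudometric, normalized to be $|dt|/(1-|t|^2)$ on the unit disc. We measure $\theta$, and the harmonic representatives of classes in $\HH^1(x)$, by the $L^2$ norm of the harmonic metric.

\begin{theorem}\label{norm}
For all $v\in T_sS$ and all $x=(\sP,\theta)$ over $s$,
\[
\|\theta_{KS}(v)_x\|\leq\kappa_S(v)\,\|\theta\|.
\]
The constant $1$ is optimal for every nontrivial $G$.
\end{theorem}

For curves, T. Chen \cite{Chen} identified $\theta_{KS}$ with the flows of the quadratic Hitchin Hamiltonians, and Theorem \ref{main} follows from this and the theory of smooth spectral and cameral curves \cite{H2,Faltings,DM}; see also \cite{Tosic}. In higher dimension the Hitchin map need not be surjective, and there need not be any smooth cameral variety; see Chen-Ng\^o \cite{CN}. Arapura \cite{Arapura} studied the vanishing of the symplectic form on its fibers. Hu-Shi-Zuo \cite{HSZ} proved that the spectral one-forms are flat along holomorphic isomonodromic deformations, which is close in spirit to the case where both sides of (iii) vanish. Lam-Litt \cite{LL} constructed $\theta_{KS}$ on the moduli stack and studied the case $K=T_S$. Our twisting is modeled on the exponential twisting of Lan-Sheng-Zuo \cite{LSZ}.

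For curves, Theorem \ref{norm} follows from Royden's theorem \cite{Royden}, and $\|\theta_{KS}(v)\|^2$ is a multiple of the Levi form of the energy by Collier-Toulisse-Wentworth \cite{CTW}. Royden's theorem does not apply in higher dimension, because a family of curves in $X$ will usually have singular fibers. We use instead Hitchin's structure equations \cite{H3} and a gradient estimate on hyperk\"ahler manifolds (Proposition \ref{vertical}).

\section{Twisting of Higgs bundles}

We use the analytic topology. A \v{C}ech cocycle $c_{ij}=s_i-s_j$ with smooth $s_i$ is represented by the form $\bar\partial s_i$, or by $ds_i$ for constant coefficients. Fix $x=(\sP,\theta)$ over $s$.

Choose local holomorphic lifts $v_i$ of $v\in T_sS$ along $X_s$. Then $\rho_{KS}(v)$ is represented by $\chi_{ij}=v_j-v_i$, and also by $\mu=\bar\partial\tilde v$ for a smooth lift $\tilde v$ of type $(1,0)$. The first order deformation of $X_s$ in the direction $\lambda v$ is glued by $1+\epsilon\lambda\chi_{ij}$. An integrable $\lambda$-connection $\nabla$ extends to it by the gluing maps $1+\epsilon\nabla_{\chi_{ij}}$. This is the Gauss-Manin $\lambda$-connection of \cite[\S3]{FS}, and its construction uses no stability. Setting $\lambda=0$ and writing $\mu\theta$ for the contraction, we get
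\begin{equation}\label{residue}
\theta_{KS}(v)_x=[\theta(\chi_{ij})]=[\mu\theta]\in\HH^1(x).
\end{equation}

For $a\in Z_x$ over $p$, the centralizer $L_a\subset G$ of $a(T_pX_s)$ is a connected Levi subgroup. Its Weyl group is the stabilizer $W_a$, so the center of $\fl_a$ is $\fz_a=\ft^{W_a}$. We call a holomorphic trivialization of $\sP$ near $p$ \emph{adapted to $a$} if in it $\theta$ takes values in $\fl_a$ and the semisimple part of $\theta(p)$ is $a$.

\begin{lemma}\label{adapted}
Adapted trivializations exist, and their germs are unique up to $L_a$-valued gauge transformations. They extend to any holomorphic deformation of $x$ so that the Higgs field stays in $\fl_a$. Germs of sections of $\ad\sP$ commuting with $\theta$ take values in $\fl_a$, and germs of automorphisms of $(\sP,\theta)$ take values in $L_a$.
\end{lemma}

\begin{proof}
Trivialize $\sP$ so that $\theta(p)$ has semisimple part $a$. Choose a vector field $u$ such that $a(u(p))$ has centralizer $\fl_a$. Then $\ad\theta(u)(p)$ is invertible on $\fg/\fl_a$, so $G\times^{L_a}\fl_a\to\fg$ is \'etale at $(1,\theta(u)(p))$. Hence $\theta(u)$ can be conjugated holomorphically into $\fl_a$, uniquely up to $L_a$, also in the presence of parameters. Near $p$ its centralizer is contained in $\fl_a$, and this centralizer contains all components of $\theta$. The last assertion follows from uniqueness.
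\end{proof}

Let $\pi:Z_x\to X_s$ be the projection and $\Lambda\subset\ft$ the kernel of the exponential map. Let $\sZ=(\pi_*\ft)^W$ and $\sZ_\Z=(\pi_*\Lambda)^W$ be the sheaves of equivariant locally constant functions. Then $H^1(X_s,\sZ)=H^1(Z_x,\ft)^W$. Given a germ $c\in\sZ_p$ and $a\in\pi^{-1}(p)$, let $\iota(c)$ be the section of $\ad\sP$ which equals the constant $c(a)\in\fz_a$ in a trivialization adapted to $a$. By equivariance it does not depend on $a$. At a point near $p$, an $L_a$-valued gauge transformation makes this trivialization adapted to a point $a'$ near $a$, and $c(a')=c(a)$. So we have a morphism of sheaves $\iota:\sZ\to\ad\sP$. Its image commutes with $\theta$ and with every section commuting with $\theta$. It induces
\[
\tw:H^1(Z_x,\ft)^W\longrightarrow\HH^1(x).
\]

\begin{proposition}\label{twist}
Let $e_{ij}$ be a cocycle with values in $\iota(\sZ)+\theta(T_{X_s})$.
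\begin{itemize}
\item[(i)] Regluing $(\sP,\theta)$ by $\exp(te_{ij})$, $t\in\C$, gives a holomorphic family of semistable Higgs bundles in the Hitchin fiber of $x$. Its derivative $e\in\HH^1(x)$ is $\Aut(x)$-invariant, and $[e,e]=0$.
\item[(ii)] The resulting holomorphic map $H^1(X_s,\sZ)\to M_{Dol}$ is invariant under translation by the image of $H^1(X_s,\sZ_\Z)$ and by $\ker\tw$.
\end{itemize}
\end{proposition}

\begin{proof}
The sheaf $\iota(\sZ)+\theta(T_{X_s})$ is abelian, commutes with $\theta$ and is fixed by $\Aut(x)$. This gives (i) except for semistability, which can be tested on the parabolic reductions compatible with $\theta$ and defined outside codimension two \cite{DP}. A parabolic subalgebra containing the components of $\theta(p)$ contains their semisimple parts. It therefore contains a Cartan subalgebra of $\fl_a$, and hence $\fz_a$. So each such reduction is preserved by $\exp(te_{ij})$ and can be reglued, which changes its associated line bundles by topologically trivial ones. As the operation is reversible, semistability is preserved.

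For (ii), note that $\exp\iota(\sZ_\Z)=1$. If $\tw(c)=0$, then $\iota(c_{ij})=u_i-u_j$ with holomorphic $u_i$ commuting with $\theta$. The $u_i$ commute with $\iota(\sZ)$, hence with one another. So the $\exp(u_i)$ identify the twists by $c'$ and by $c'+c$, for any $c'$.
\end{proof}

\section{Tangent spaces}

The harmonic metric of $x$ gives operators $D''=\bar\partial+\ad\theta$ and $D'=\partial+\ad\theta^*$. They satisfy the K\"ahler identities, and $\HH^i(x)$ is the space of harmonic forms \cite[\S2]{S1}. In particular, a one-form is harmonic if and only if it is killed by $D'$ and $D''$. For a one-form $\zeta=\beta+\phi$, with $\beta$ of type $(0,1)$ and $\phi$ of type $(1,0)$, put $j\zeta=i(\phi^*-\beta^*)$. Taking adjoints shows that $j$ exchanges the kernels of $D'$ and $D''$. So $j$ is an antilinear operator on $\HH^1(x)$ with $j^2=-1$. With $\omega$ a K\"ahler form in the class of the polarization, we set
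\[
\Omega(\zeta,\zeta')=\int_{X_s}\tr(\zeta\wedge\zeta')\wedge\omega^{n-1},\qquad \ip{\zeta}{\zeta'}=\Omega(\zeta,j\zeta').
\]
The first form is alternating and can be computed on any $D''$-closed representatives. The second is the $L^2$ product, up to a constant factor.

Zariski locally on $S$, choose a smooth family of curves $C\subset X$ cut out by $n-1$ hyperplanes. We always take the lifts $v_i$ and $\tilde v$ tangent to $C$, so that \eqref{residue} is compatible with restriction to $C_s$. Harmonic one-forms restrict to harmonic one-forms, and $\Omega(\zeta,\zeta')=\int_{C_s}\tr(\zeta\wedge\zeta')$. Thus \emph{restriction to $C_s$ preserves $\Omega$, $j$ and the norm}. Define
\[
q_v(x)=\tfrac12\Omega(\theta_{KS}(v)_x,[\theta])=\tfrac12\int_{C_s}\tr(\mu\theta\wedge\theta).
\]
This function depends only on $v$ and $\tr\theta^2$. If $\zeta$ is the derivative of a deformation of $x$ on $X_s$, then differentiation under the integral gives
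\begin{equation}\label{hamilton}
\zeta q_v=\Omega(\theta_{KS}(v)_x,\zeta).
\end{equation}

We shall use the theorem of Goldman-Millson and Simpson (\cite{GM}, \cite[\S10]{S2}). It says that the Kuranishi space of $x$ is the germ of the cone
\[
\fC=\{\zeta\in\HH^1(x):[\zeta,\zeta]=0\},
\]
equivariantly for $\Gamma=\Aut(x)$, and that the germ of $M_{Dol}(X_s,G)$ at $x$ is that of $\fC/\!/\Gamma$. The set $\fC$ is preserved by $j$. Indeed, if $\zeta$ is harmonic and $[\zeta,\zeta]$ is $D''$-exact, then $[j\zeta,j\zeta]$ is $D'$-exact. So it has no harmonic part, and being $D''$-closed it is $D''$-exact.

\begin{lemma}\label{vanishing}
A vector $v$ lies in $K_s$ if and only if $q_v$ vanishes on $M_{Dol}(X_s,G)$. In particular, it suffices that $\theta_{KS}(v)$ vanish on a dense subset.
\end{lemma}

\begin{proof}
One implication is clear. Suppose $q_v=0$ and let $\eta=\theta_{KS}(v)_x$. By Proposition \ref{twist}, $\eta\in\fC$. So $\fC$ contains the line spanned by $j\eta$, and \eqref{hamilton} along this line gives $0=\Omega(\eta,j\eta)=\|\eta\|^2$.
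\end{proof}

\begin{proposition}\label{tangent}
Let $M$ be as in Theorem \ref{main}. For $x$ in a dense Zariski open subset $M^\circ$, smooth over $S$, the tangent space $T_xM_s$ is identified with $\fC^\Gamma\subset\HH^1(x)$. It contains $\theta_{KS}(v)_x$ and the image of $\tw$, and $\Omega$ is nondegenerate on it.
\end{proposition}

\begin{proof}
Take $M^\circ$ smooth over $S$, disjoint from the other components, and inside one Luna stratum, so that all its points have isomorphic automorphism groups. The closed orbits form a constructible subset of the parameter scheme of which $M_{Dol}$ is a quotient. So we may also assume that $M^\circ$ carries a family of polystable representatives \'etale locally. The closed $\Gamma$-orbits near $0\in\fC$ are now fixed points, and the closed immersion $\fC^\Gamma\to\fC/\!/\Gamma$ is bijective near $0$. Hence the reduced cone $\fC^\Gamma$ is smooth. It is therefore a linear subspace, equal to $T_xM_s$. It contains the stated classes by Proposition \ref{twist}. The operator $j$ commutes with the group of unitary automorphisms, which is Zariski dense in $\Gamma$, so $j$ preserves $\fC^\Gamma$. Finally $\Omega(\zeta,j\zeta)=\|\zeta\|^2$.
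\end{proof}

Shrink $S$ so that $C$ is defined over all of it. Let $h_C$ send $x\in M^\circ$ to $s$ and the characteristic polynomial of $\theta|_{C_s}$ in the representation $\C^r$. We shrink $M^\circ$ so that $h_C$ has constant rank. The following argument goes back to Laumon \cite{Laumon}.

\begin{lemma}\label{isotropic}
The kernel of $dh_C$ is isotropic for $\Omega$.
\end{lemma}

\begin{proof}
It suffices to treat a general point of a component $F$ of a fiber of $h_C$. Choose a finite cover $C'\to C_s$ on which the characteristic polynomial splits. After replacing $F$ by a variety \'etale over it, the family of rank $r$ Higgs bundles on $C'\times F$ has a complete flag of invariant subbundles. In a smooth trivialization of the family respecting the flag, a tangent vector to $F$ is represented by $\beta+\phi$ with $\beta$ upper triangular. The form $\phi$ is strictly upper triangular, since the eigenvalues do not vary. So $\tr(\zeta\wedge\zeta')=0$ for any two such representatives.
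\end{proof}

\section{Cameral Hodge structures}

The varieties $Z_x$ form an algebraic family over $M^\circ$. Let $\Sigma\to M^\circ$ be the normalization of the reduced preimage of $C$ in this family. After shrinking $M^\circ$, it is a smooth projective family of possibly disconnected curves, $\Sigma_x\to Z_x$ is generically injective, and $\varpi:\Sigma_x\to C_s$ is finite of constant degree $d$. By constructibility and proper base change, we may also assume that the groups $H^1(X_s,\sZ_\Z)$ form a local system on $M^\circ$. Define
\[
H_{\Z,x}=\operatorname{Im}\big(H^1(X_s,\sZ_\Z)\to H^1(\Sigma_x,\Lambda)\big),\qquad H_x=H_{\Z,x}\otimes\C .
\]
Thus $H_x$ is the image of $H^1(Z_x,\ft)^W\to H^1(\Sigma_x,\ft)$, which is a morphism of mixed Hodge structures. So $H$ is a variation of Hodge structure of weight one. The trace form is definite on $\Lambda$, so $H$ is polarized by a constant multiple of
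\[
\Psi(c,c')=\frac1d\int_{\Sigma_x}\tr(c\wedge c').
\]
In particular $\Psi$ puts $H/F^1$ and $F^1$ in perfect duality. The tautological form pulls back to a section of $\ft\otimes\varpi^*\Omega^1_{C_s}$, and so to a holomorphic one-form on $\Sigma_x$, again denoted by $\sigma$.

\begin{lemma}\label{descent}
The class of $\sigma$ lies in $F^1_x\subset H_x$. Consequently $\nabla_w\sigma\in H_x$ for all $w\in T_xM$.
\end{lemma}

\begin{proof}
Let $Z_\bullet\to Z_x$ be a proper hypercovering by smooth projective varieties. Its weight spectral sequence degenerates at $E_2$ \cite[III, \S8]{Deligne}, so the image of $H^1(Z_x)$ in $H^1(Z_0)$ is the equalizer of the two maps to $H^1(Z_1)$. The pullback of $\sigma$ to $Z_0$ is holomorphic, hence closed, and its two pullbacks to $Z_1$ agree as forms. So its class comes from some $c\in H^1(Z_x,\ft)$. A finite cover $\Sigma'$ of $\Sigma_x$ maps to $Z_0$ over $Z_x$, and $H^1(\Sigma_x)\to H^1(\Sigma')$ is injective. Hence $c$ maps to the class of $\sigma$ on $\Sigma_x$. This class is $W$-invariant, and we may average $c$ over $W$.
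\end{proof}

Call $p\in C_s$ \emph{good} if $\Sigma_x$ has $d$ points over $p$, with distinct images in $Z_x$. All but finitely many points are good.

\begin{lemma}\label{griffiths}
If $w\in T_xM$ lies over $v$, then $\gr\nabla_w(\sigma)=[\mu\sigma]$ in $H^1(\Sigma_x,\mathcal{O})\otimes\ft$. If $\zeta\in T_xM_s$, then $\nabla_\zeta\sigma$ is the class of a holomorphic one-form $\dot\sigma$. Over the good points, $\dot\sigma$ is the derivative of $\sigma$ along $\zeta$ with the point of $C_s$ held fixed.
\end{lemma}

\begin{proof}
By Griffiths's formula, $\gr\nabla_w(\sigma)$ is the product of $\sigma$ with the Kodaira-Spencer class of $\Sigma$ along $w$. This class and that of $C$ along $v$ have the same image in $H^1(\Sigma_x,\varpi^*T_{C_s})$, and contraction with $\sigma$ factors through $\varpi^*T_{C_s}$. This proves the first claim. Over $M^\circ_s$, the section $\sigma$ of $\ft\otimes\varpi^*\Omega^1_{C_s}$ is a holomorphic one-form on the total space. By Cartan's formula, $\nabla_\zeta\sigma$ is represented by the contraction of $d\sigma$ with a smooth $(1,0)$-lift of $\zeta$. Since the fibers are curves, its restriction to $\Sigma_x$ is independent of the lift. It is thus holomorphic, and it has the stated description.
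\end{proof}

\begin{proposition}\label{pairing}
For $\zeta\in T_xM_s$, $c\in H^1(Z_x,\ft)^W$ and $w\in T_xM$ over $v$, we have
\[
\Omega(\tw(c),\zeta)=\Psi(c,\nabla_\zeta\sigma),\qquad
\Omega(\theta_{KS}(v)_x,\zeta)=\Psi(\nabla_w\sigma,\nabla_\zeta\sigma).
\]
\end{proposition}

\begin{proof}
Let $\zeta=\beta+\phi$ be the derivative of a family $x_t$ in $M^\circ_s$, in a smooth trivialization. Let $a\in Z_x$ lie over a good point $p$. The number of points of $Z_{x_t}$ over $p$ remains $d$, so $a$ moves in a family $a_t\in\fz_a$. By Lemma \ref{adapted}, $\theta_t(p)=\operatorname{Ad}(g_t)(a_t+n_t)$, where $g_0=1$ and $n_t$ has values in $[\fl_a,\fl_a]$. Thus $\phi(p)=[\dot g,\theta]+\dot a+\dot n$. An element $y\in\fz_a$ commutes with $\theta(p)$ and is orthogonal to $[\fl_a,\fl_a]$. Therefore, on $T_pC_s$,
\begin{equation}\label{central}
\tr(y\phi)=\tr(y\dot\sigma).
\end{equation}
Let $(\rho_k)$ be a partition of unity on $X_s$. Then $\tw(c)$ is represented by the $(0,1)$-form $\sum_k\bar\partial\rho_k\,\iota(c_{ik})$, and the image of $c$ in $H_x$ by $\sum_k d\rho_k\,c_{ik}$. By \eqref{central}, the integrand of $\Omega(\tw(c),\zeta)$ on $C_s$ pulls back to the integrand of $\Psi(c,\dot\sigma)$. This is the first formula. For the second, differentiate $\varpi^*\tr(\mu\theta\wedge\theta)=\tr(\mu\sigma\wedge\sigma)$ along $\zeta$ and integrate. We get $\zeta q_v=\Psi(\mu\sigma,\dot\sigma)$, and we conclude by \eqref{hamilton} and Lemma \ref{griffiths}.
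\end{proof}

\begin{lemma}\label{injective}
One has $\tw(c)=0$ if and only if the image of $c$ in $H_x$ lies in $F^1_x$.
\end{lemma}

\begin{proof}
If the image lies in $F^1_x$, then $\tw(c)$ is $\Omega$-orthogonal to $T_xM_s$ by Proposition \ref{pairing}. It vanishes by Proposition \ref{tangent}. Conversely, suppose $\iota(c_{ij})=u_i-u_j$ with holomorphic $u_i$ commuting with $\theta$. At a point $a\in\Sigma_x$ over a good point, $u_i$ lies in $\fl_a$ in an adapted trivialization. Let $u_i^\flat(a)$ be its orthogonal projection to $\fz_a$. This is a holomorphic function of $a$. It is also the projection of an element of $\ft$ conjugate to the semisimple part of $u_i$. So it is locally bounded on $\Sigma_x$, and extends over the remaining points. Now $c_{ij}=u_i^\flat-u_j^\flat$, so $c$ maps to zero in $H^1(\Sigma_x,\mathcal{O})\otimes\ft$.
\end{proof}

\section{Two maximum principles}

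In this section $G=\GL_r$, and $f:\mathbb{D}\to S$ is a holomorphic map from the unit disc. The character varieties of the fibers $X_{f(t)}$ are identified with a single variety $M_B$. A point of $\mathbb{D}\times M_B$ determines a polystable Higgs bundle $x$. With $v=if'(t)$, we put
\[
E=\|\theta\|^2=\int_{C_{f(t)}}i\tr(\theta\wedge\theta^*),\qquad q=q_v(x),\qquad\eta=\theta_{KS}(v)_x,\qquad R=[\theta].
\]

\begin{lemma}\label{compact}
The functions $E$ and $q$ are continuous, and $\|R\|^2\le E$. Over a compact subset of $\mathbb{D}$, the function $E$ is proper, and $\|\eta\|^2$ and $|q|$ are at most a constant times $E$. For fixed $t$, the function $\|\eta+bR\|^2$ is upper semicontinuous on $M_B\times\C$.
\end{lemma}

\begin{proof}
We compute on the curves $C_{f(t)}$. By the Lefschetz theorem, $M_B$ is closed in their character variety. By \cite[Theorem 7.18]{S2}, the relative Betti and Dolbeault spaces are homeomorphic. By \cite[Proposition 7.9]{S2}, a sequence of harmonic bundles over converging base points with bounded characteristic polynomials has a subsequence which converges to a harmonic bundle: after unitary identifications, the coefficients of $\partial,\bar\partial,\theta,\theta^*$ converge in $L^2$. A bound on $E$ bounds the characteristic polynomial, so continuity and properness follow. The rest follows from $2q=\Omega(\eta,R)$ and
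\[
\|\eta+bR\|=\inf_g\|\mu\theta+b\theta+D''g\|,
\]
where $g$ runs over the smooth endomorphisms on the curve.
\end{proof}

The extrema we need may lie at singular points of $M_B$. The next lemma deals with this; compare \cite{Verbitsky}.

\begin{lemma}\label{strata}
Given $(t_0,\rho)\in\mathbb{D}\times M_B$, there are a manifold $N$, a continuous map $N\to M_B$ whose image contains $\rho$, and hyperk\"ahler structures $(I_t,j,\Omega,\ip{\ }{\ })$ on $N$, smooth in $t$ near $t_0$, with the following properties. The K\"ahler form of $I_t$ is independent of $t$. The functions $E,q$ pull back to smooth functions. There are $I_t$-holomorphic vector fields $\eta,R$ on $N$ with the same inner products as the classes above, and for all vectors $\zeta$ of type $(1,0)$,
\begin{equation}\label{identities}
\zeta E=\ip{\zeta}{R},\quad dq=\Omega(\eta,\cdot),\quad \mathcal{L}_R\Omega=\Omega,\quad Rq=2q,\quad\partial_tE=2q.
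\end{equation}
In particular $[R,\eta]=\eta$ and $\zeta q=\ip{\zeta}{j\eta}$.
\end{lemma}

\begin{proof}
Write the restriction of $\rho$ to the curve as a sum of irreducible representations. Let $\tilde N$ be the product of the manifolds of irreducible characters of the curve of these ranks. It carries Hitchin's hyperk\"ahler structures \cite{H1}, with tangent spaces as in \S3. They are smooth in $t$. The Betti complex structure $J$ and the K\"ahler form of the Dolbeault structure $I_t$ do not depend on $t$, the latter being a multiple of the real part of the Goldman form \cite{CTW,H3}. On $\tilde N$, the field $R$ generates the scaling of $\theta$, and the first four identities follow from the definitions and \eqref{hamilton}. The last one is the first variation of the energy. Indeed, we may keep the harmonic metric fixed, as it is critical. If $\theta=A\,dz$ and $dz$ changes to $dz+\nu\,d\bar z$, the density $|A|^2$ changes to first order to $|A-\bar\nu A^*|^2$. This gives $\partial_tE=2iq_{f'(t)}=2q$.

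Let $N'\subset\tilde N$ consist of the points whose direct sum lies in $M_B$. It is a closed subvariety for $J$. For $I_t$ it is constructible and closed, hence also a subvariety. A complex analytic set is regular exactly where it is a $C^\infty$ submanifold \cite[\S2]{Milnor}. So the stratification of $N'$ by iterated singular loci is the same for $J$ and for all $I_t$, and its strata are hyperk\"ahler submanifolds. The flow of $R$ preserves $N'$, and so does the flow of $\eta$, by Proposition \ref{twist} applied on $X_{f(t)}$. Hence both fields are tangent to the strata. Take for $N$ the stratum through the given point.
\end{proof}

The first maximum principle is an Ahlfors type argument in the direction of the base.

\begin{proposition}\label{horizontal}
At $t=0$ we have $2|q|\le E$ on $M_B$.
\end{proposition}

\begin{proof}
We first derive Hitchin's structure equations \cite[\S3]{H3} on a manifold $N$ as above. Put $P=\|\eta\|^2$ and $X_h=\{h,\cdot\}$, where $\{h,h'\}=g^{a\bar b}(h_ah'_{\bar b}-h_{\bar b}h'_a)$ is the Poisson bracket of the K\"ahler metric. Then $X_q=\overline{j\eta}$, $X_{\bar q}=-j\eta$ and $\{q,\bar q\}=P$. The field $V=\partial_t-X_q$ is a derivation of the bracket, and $VE=0$ by \eqref{identities}. So $V$ commutes with $X_E$, and thus with the circle action. We have
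\[
0=[\partial_t,\partial_{\bar t}]=[V,\bar V]-X_P-X_{\bar Vq}-X_{V\bar q}.
\]
The four terms have weights $0,0,2,-2$ under the circle. Hence $[V,\bar V]=X_P$. Also $\bar Vq$ is locally constant on $N$ and has weight $2$, so it vanishes. Where $q\ne0$, it follows that
\begin{equation}\label{VV}
V\bar V\log|q|^2=[V,\bar V]\log\bar q=(j\eta)P/\bar q .
\end{equation}
With $\nabla$ the Levi-Civita connection, $[R,\eta]=\eta$ gives
\begin{equation}\label{etaeta}
\eta\bar\eta E=\ip{\nabla_\eta R}{\eta}=RP-P .
\end{equation}

Fix $\delta,\epsilon>0$ and $0<r_0<1$. Put $\psi(E)=\log(\delta+E)+\epsilon\log(1+E)$ and $\varrho=r_0/(r_0^2-|t|^2)$. Unless $q\equiv0$, Lemma \ref{compact} shows that
\[
\Phi=\log|2q|^2-2\psi(E)-2\log\varrho
\]
attains a finite maximum on $\{|t|<r_0\}\times M_B$. Apply Lemma \ref{strata} at that point. The vanishing of the derivative of $\Phi$ along $N$ gives $j\eta=2\psi'\bar qR$. So by \eqref{VV} and \eqref{etaeta},
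\[
0\geq(V\bar V+\eta\bar\eta)\Phi=2\psi'P-2\psi''|\eta E|^2-2\varrho^2\geq\frac{2P}{\delta+E}-2\varrho^2 .
\]
Since $|2q|^2\le P\|R\|^2\le PE$, we get $|2q|\le\varrho(\delta+E)$ at the maximum. Hence $\Phi\le0$ everywhere. Let $\epsilon,\delta\to0$ and $r_0\to1$.
\end{proof}

The second one takes place in a single fiber. It passes from the Hamiltonian $q$ to its vector field with no loss in the constant. The curvature of $N$ is not under control, so we take the Laplacian along a quaternionic line, where the curvature term cancels.

\begin{proposition}\label{vertical}
Fix $t$. If $2|q|\le E$ on $M_B$, then $\|\eta\|^2\le E$ on $M_B$.
\end{proposition}

\begin{proof}
Fix $\delta,\epsilon>0$ and $0<\gamma<1$. Put $u=E+\delta$, $c=1+\gamma^2$ and $\ell=cu-\|R\|^2\geq\gamma^2u$. Define
\[
Q=\max_{b\in\C}\big(\|\eta+bR\|^2-c|b|^2u\big)=\|\eta\|^2+\frac{|\ip{\eta}{R}|^2}{\ell},\qquad k=\frac Qu,\qquad y=\frac{|2q|^2}{u^2}\le1 .
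\]
The maximum is attained at $b=\ip{\eta}{R}/\ell$, which satisfies $|b|^2\le k/\gamma^2$. By Lemma \ref{compact}, $k$ is bounded and upper semicontinuous, and $k+\gamma y-\epsilon\log u$ attains a maximum $k_*$ on $M_B$. We claim that at a maximum point
\begin{equation}\label{claim}
(1-\gamma)k\le1+4\epsilon/\gamma^3 .
\end{equation}
Granting this, we have everywhere
\[
\|\eta\|^2/u\le k\le(1+4\epsilon/\gamma^3)/(1-\gamma)+\gamma+\epsilon\log(u/\delta).
\]
The proposition follows on letting $\epsilon$, then $\gamma$, then $\delta$ tend to zero.

To prove \eqref{claim} we may assume $k>1$ at the point, and we work on a manifold $N$ through it. Let $b$ be the maximizing constant at this point, $m=|b|^2$, $\xi=\eta+bR$ and $B=\nabla\xi$. At the point,
\[
\ip{\xi}{R}=cbu,\qquad\ip{\xi}{\eta}=Q,\qquad\|\xi\|^2=Q+cmu .
\]
For a real function $h$, put
\[
\Delta h=\partial\bar\partial h(\xi,\bar\xi)+\partial\bar\partial h(j\xi,\overline{j\xi}),\qquad \sD h=\frac1u\Big(\Delta h-\frac{\|\xi\|^2}{u}h\Big).
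\]
As $\Omega$ is parallel, $\mathcal{L}_R\Omega=\Omega$ evaluated on $(\xi,j\xi)$ gives $\Delta u=\|\xi\|^2$, that is, $\sD u=0$. Likewise $\mathcal{L}_\xi\Omega=b\Omega$ gives $\|Bj\xi\|=\|B^*\xi-\bar b\xi\|$. The curvature of a hyperk\"ahler metric has type $(1,1)$ for all its complex structures, so its values on $(\xi,\bar\xi)$ and $(j\xi,\overline{j\xi})$ cancel. Therefore
\[
\Delta\|\xi\|^2=\|B\xi\|^2+\|B^*\xi-\bar b\xi\|^2 .
\]

Completing the square gives $Q=\|\xi\|^2-cmu+|\nu|^2/\ell$ on $N$, where $\nu=\ip{\xi}{R}-cbu$ vanishes at the point. Using $\nabla_\xi R=BR-\eta$, we find there
\begin{gather*}
\xi\nu=\ip{B\xi}{R}-c^2b^2u,\qquad\xi\bar\nu=\ip{BR}{\xi}-Q-c^2mu,\\
\xi Q=\ip{B\xi}{\xi}-c^2mbu .
\end{gather*}
In the orthogonal sum of the tangent space and $\C$, consider
\begin{gather*}
e_1=(R,\sqrt\ell),\qquad e_2=(\xi,0)-be_1,\\
U_1=\big(B\xi,\,-\xi\nu/\sqrt\ell\big),\qquad U_2=\big(B^*\xi-\bar b\xi,\,-\overline{\xi\bar\nu}/\sqrt\ell\big).
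\end{gather*}
Dropping the derivatives of $\nu$ and $\bar\nu$ along $j\xi$, we have
\[
\Delta Q\geq\|U_1\|^2+\|U_2\|^2-cm\|\xi\|^2 .
\]
The vectors $e_1,e_2$ are orthogonal, with squared norms $cu$ and $Q$, and
\begin{align*}
\ip{U_1}{e_1}&=c^2b^2u,&\ip{U_1}{e_2}&=\xi Q,\\
\ip{e_1}{U_2}&=Q+c(c-1)mu,&\ip{e_2}{U_2}&=\xi Q-2bQ .
\end{align*}
Bessel's inequality and $|\xi Q|^2+|\xi Q-2bQ|^2\geq2mQ^2$ now give
\[
\Delta Q\geq\frac{Q^2}{cu}+cmQ+c(c-1)(2c-1)m^2u,\qquad\text{hence}\qquad \sD Q\geq\gamma^2(m^2-k^2).
\]

By \eqref{identities}, we have $\xi u=cbu$, $(j\xi)u=2\bar q$, $\xi q=2bq$ and $(j\xi)q=Q$. Since $q$ is holomorphic and $y\le1<k$, direct differentiation gives
\begin{align*}
\sD(|2q|^2/u)&=2(2k-y)(k-y)-2(c-1)(2-c)my\geq2k(k-1)-2\gamma^2m,\\
\sD(u\log u)&=k+(c+c^2)m+y\le8k/\gamma^2 .
\end{align*}
The function $Q+\gamma|2q|^2/u-\epsilon u\log u-k_*u$ is nonpositive and vanishes at the point, so $\sD$ of it is nonpositive there. As $\gamma^2m^2-2\gamma^3m\geq-\gamma^4\geq-\gamma^2k^2$, we obtain
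\[
0\geq2\gamma k(k-1)-2\gamma^2k^2-8\epsilon k/\gamma^2 .
\]
This is \eqref{claim}.
\end{proof}

\section{The proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $M^\circ$, $H$ and $\sigma$ as in \S4. By Proposition \ref{tangent} and Lemma \ref{injective}, $\tw$ induces an injection $H_x/F^1_x\to T_xM_s$. Let $U$ be its image. By Lemmas \ref{descent} and \ref{griffiths}, $\nabla\sigma$ maps $T_xM_s$ to $F^1_x$. By Proposition \ref{pairing}, this map is the transpose of $\tw$ for the perfect pairings $\Omega$ and $\Psi$. So it is surjective, with kernel $U^\perp$. Elements of $U$ are represented by $(0,1)$-forms, so $U\subset U^\perp$. The coefficients of the characteristic polynomial of $\theta|_{C_s}$ pull back to polynomials in $\sigma$, so $U^\perp\subset\ker dh_C$. The last space is isotropic by Lemma \ref{isotropic}. Hence
\[
U=U^\perp=\ker dh_C ,
\]
which proves (ii).

Both sides of the formula in (iii) lie in $T_xM_s$ by Proposition \ref{tangent}. They have the same $\Omega$-pairing with every vector of this space by Proposition \ref{pairing}, so they are equal. The last assertion of (iii) is Lemma \ref{griffiths}.

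By Proposition \ref{twist} and Lemma \ref{injective}, twisting factors through a holomorphic, hence algebraic, map $A_x\to M_{Dol}$. It lands in $M_s$, because $x$ lies on no other component. It is an immersion at $0$, so it is generically finite. It is then finite, since a big line bundle on an abelian variety is ample. Its image lies in the Hitchin fiber, which near $x$ lies in a fiber of $h_C$. That fiber is smooth of dimension $\dim A_x$, so the three sets agree near $x$. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
Now let $M^\circ$ be the union of the open sets of Theorem \ref{main}, over all components dominating $S$. Shrink $S$ so that $M^\circ$ is dense in every fiber of $M_{Dol}$. For a point $z=(x_1,\dots,x_m)$ of a fiber power of $M^\circ$ over $S$, let $K_z$ be the common kernel of the maps $v\mapsto\theta_{KS}(v)_{x_i}$. By Theorem \ref{main}, it is the kernel at $z$ of a morphism of algebraic vector bundles. Let $k$ be the least value of $\dim K_z$ over all $m$ and $z$. Choose a connected Zariski open subset $Y$ of a fiber power on which it is attained. By minimality, adding a further point to $z\in Y$ does not decrease $K_z$. So $K_z=K_s$ by Lemma \ref{vanishing}. Replacing $S$ by the image of $Y$, we see that $K$ is an algebraic subbundle of $T_S$ of rank $k$.

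On $Y$, let $(H,\sigma)$ denote the direct sum of the $m$ variations and their sections. Theorem \ref{main} says that $\nabla\sigma$ maps $T_{Y/S}$ onto $F^1$, and that $\nabla_w\sigma\in F^1$ if and only if $w$ projects into $K$. Hence
\[
\sK=\ker(\nabla\sigma:T_Y\to H)
\]
is a subbundle which projects onto $K$. Let $w$ be a local section of $\sK$ and $\zeta$ a vertical vector field. Then $[w,\zeta]$ projects into $K$, so flatness gives
\[
\nabla_w\nabla_\zeta\sigma=\nabla_\zeta\nabla_w\sigma+\nabla_{[w,\zeta]}\sigma=\nabla_{[w,\zeta]}\sigma\in F^1 .
\]
The sections $\nabla_\zeta\sigma$ span $F^1$. Thus $\gr\nabla_w=0$ for all $w\in\sK$.

The variation $H$ comes from a polarized abelian scheme over $Y$ \cite[II, 4.4.3]{Deligne}, and $\sigma$ is an algebraic section of $F^1$. Replace $Y$ by a finite \'etale cover with a level structure. Then $z\mapsto(H_z,\sigma_z)$ is an algebraic morphism from $Y$ to the total space of the bundle $F^1$ over a fine moduli space of polarized abelian varieties. Its differential kills $w$ if and only if $\gr\nabla_w=0$ and $\nabla_w\sigma=0$, that is, if and only if $w\in\sK$. The components of its fibers therefore project to $k$-dimensional constructible subsets which cover $S$ and are tangent to $K$. So $K$ is a foliation with algebraic leaves. Sending a general point to the closure of its leaf, in the Chow variety of a projective model of $S$, gives $\varphi$ (see \cite[Lemma 3.2]{AD}).

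For the second assertion, let $S_1$ be the smooth locus of the Zariski closure of the submanifold, and apply the first assertion to the family over $S_1$. The submanifold meets the open set where $\ker d\varphi=K$ in a connected Zariski dense subset, and $\varphi$ is constant on this subset. So $\varphi$ is constant, and $K=T_{S_1}$ on a dense open set. For a fixed representation of the fundamental group of the fiber, $q_v$ is continuous in $v\in T_{S_1}$, by \cite[Theorem 7.18]{S2}. By Lemma \ref{vanishing}, $K=T_{S_1}$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norm}]
The harmonic bundle $\ad\sP$ is an orthogonal direct summand of the endomorphism bundle of the associated bundle of rank $r$. So we may assume $G=\GL_r$. By Propositions \ref{horizontal} and \ref{vertical}, $\|\theta_{KS}(f'(0))_x\|\le\|\theta\|$ for every holomorphic map $f:\mathbb{D}\to S$ with $f(0)=s$. The inequality now follows from the definition of $\kappa_S$. The following example shows that it is optimal.
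\end{proof}

\begin{example}
Let $X\to S$ be the universal elliptic curve with level $3$ structure, with fibers $\C/(\Z+\Z t)$, $\operatorname{Im}t>0$. Take $\sP$ trivial and $\theta=a\,dz$ with $0\neq a\in\ft$. The Kodaira-Spencer class of $\partial_t$ is represented by a constant form $\mu$ of modulus $1/(2\operatorname{Im}t)=\kappa_S(\partial_t)$. The form $\mu\theta$ is harmonic, so $\|\theta_{KS}(\partial_t)_x\|=\kappa_S(\partial_t)\|\theta\|$.
\end{example}

\end{document}
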